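\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\ip#1#2{\langle#1,#2\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intpr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{A uniform gap for the symplectic Dirichlet energy on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy $F=\frac12\int\|\varphi^*\omega\|^2$ of maps $\varphi:S^3\to S^2$ is studied in every homotopy class. Speight and Svensson showed that $F(\varphi)/F(\pi)\geq|Q|$, where $Q$ is the Hopf invariant and $\pi$ is the Hopf map. It is proved here that this bound is sharp only when $|Q|$ is a perfect square, and that in every other class the infimum lies between $|Q|+\frac1{500}$ and $|Q|+\frac12$. With another absolute constant in place of $\frac1{500}$, the same holds for the squared $L^p$ norm of $\varphi^*\omega$ whenever $\frac32\leq p\leq\infty$, and this range is optimal. In particular, the bound for maps which follows from the sharp curl-Sobolev inequality of Wang and Zhang is improved in every class where it can be. For $Q>0$, the result for $F$ is extended to all Berger spheres.
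\end{abstract}

\maketitle

\section{Introduction}

The symplectic Dirichlet energy of a smooth map $\varphi$ from a compact Riemannian manifold $M$ to a symplectic manifold $(N,\omega)$ is
$$F(\varphi)=\frac12\int_M\|\varphi^*\omega\|^2.$$
It is the quartic term, and hence the strong coupling limit, of the Faddeev-Hopf model of knotted solitons \cite{FN,SS1}. We take $M=S^3$ and $N=S^2$, with round metrics, and ask for the least energy in each homotopy class.

The classes are labelled by the Hopf invariant $Q(\varphi)\in\mathbb Z$, which equals $1$ for the Hopf map $\pi:S^3\to S^2$. For $1\leq p\leq\infty$ put
$$F_p(\varphi)=\frac{\|\varphi^*\omega\|_{L^p}^2}{\|\pi^*\omega\|_{L^p}^2},\qquad
m_p(Q)=\inf\{F_p(\varphi):\varphi\text{ smooth},\ Q(\varphi)=Q\}.$$
Thus $F_2(\varphi)=F(\varphi)/F(\pi)$, and $F_p$ is nondecreasing in $p$. The functional $F_{3/2}$ is conformally invariant. Up to a constant factor, $F_\infty^{1/2}$ is the $2$-dilation, which appears in Gromov's estimate for the Hopf invariant, see \cite[Section 4]{Guth}. Composition with a reflection shows that $m_p(-Q)=m_p(Q)$.

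We first recall what is known. Speight and Svensson obtained the minimality of the Hopf map from the following bound, a form of Arnold's helicity inequality \cite{Arnold}.

\begin{theorem}\cite{SS2}\label{th:SS}
Every smooth map $\varphi:S^3\to S^2$ satisfies $F_2(\varphi)\geq|Q(\varphi)|$. In particular, $m_2(1)=F_2(\pi)=1$.
\end{theorem}

They also treated Berger spheres with shortened fibres, and weighted Sasakian spheres were treated in \cite{PS}. For the full Faddeev-Hopf energy, Guerra, Lamy and Zemas \cite{GLZ} proved that $\pi$ is a minimizer when the coupling is large. Wang and Zhang \cite{WZ} extended this to the whole range suggested by the work of Ward \cite{Ward}. In the same paper they established the following inequality, settling a problem which goes back to Rivi\`ere \cite{Riviere}. See \cite{Zhang} for applications in higher dimensions.

\begin{theorem}\cite[Theorem 1.1]{WZ}\label{th:WZ}
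Every $1$-form $\alpha$ of class $W^{1,3/2}$ on the unit sphere $S^3$ satisfies
$$\Big(\int_{S^3}|\d\alpha|^{3/2}\Big)^{4/3}\geq2\operatorname{Vol}(S^3)^{1/3}\int_{S^3}\alpha\wedge\d\alpha.$$
Equality holds if and only if $\d\alpha$ is a constant multiple of $\Phi^*\pi^*\omega$ for an orientation preserving conformal transformation $\Phi$.
\end{theorem}

Hence $m_p(Q)\geq|Q|$ for all $p\geq\frac32$. In the opposite direction, Slobodeanu computed the energy of a family of torus-equivariant solutions; compare \cite{DF}.

\begin{theorem}\cite{Slo}\label{th:Slo}
For all integers $k\geq l\geq1$ there is a map of Hopf invariant $kl$, smooth away from two circles, with $F_2=(k^2-l^2)/\ln(k^2/l^2)$ if $k>l$, and $F_2=k^2$ if $k=l$.
\end{theorem}

So the bound $|Q|$ is sharp when $|Q|$ is a perfect square. In this paper we show that it is sharp in no other class, and we determine the discrepancy up to a constant factor. There is an absolute constant $c>0$ such that
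$$|Q|+c\leq m_p(Q)<|Q|+\tfrac12\qquad\big(\tfrac32\leq p\leq\infty,\ |Q|\text{ not a square}\big).$$
For $p\geq2$ one can take $c=\frac1{500}$, and the proof is then independent of Theorem \ref{th:WZ}. Note that the gap stays open even along the sequence $Q=k^2+1$, for which the distance from $\sqrt Q$ to the integers tends to zero.

No inequality for general closed $2$-forms can give this result, since $\sqrt Q\,\pi^*\omega$ is extremal in Theorem \ref{th:WZ} for every $Q>0$. We use instead a property special to maps: each \emph{component} of a fibre has the same linking number with all the other fibres. If the energy is close to $|Q|$, then three fibres chosen at random have, with positive probability, short and disjoint images under a Hopf map. Comparing their linking numbers with the Hopf circles produces an integer whose square is $|Q|$. The idea of controlling the crossings of field lines by the energy comes from Freedman and He \cite{FH}.

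\section{Least energies}

\begin{theorem}\label{th:main}
There is a constant $c>0$ such that the following holds for all $Q\in\mathbb Z$ and $\frac32\leq p\leq\infty$. If $|Q|$ is a perfect square, then $m_p(Q)=|Q|$. Otherwise
$$|Q|+c\leq m_p(Q)<|Q|+\tfrac12.$$
For $p\geq2$, the lower bound holds with $\frac1{500}$ in place of $c$.
\end{theorem}

We begin with some notation. The ratios $F_p$ do not depend on the radii of the spheres, so we scale the metrics to make $\pi$ a Riemannian submersion with fibres of length $1$. Great circles of $S^2$ then have length $\frac12$. Let $\xi$ be the unit field on $S^3\subset\mathbb C^2$ generating $z\mapsto e^{2\pi is}z$, let $\theta$ be its dual $1$-form, and normalize $\omega$ to have total area $1$. Then $\pi^*\omega=\d\theta$, and $\mu=\theta\wedge\d\theta$ has total volume $1$. Each of $\omega$ and $\mu$ is $4\pi$ times the Riemannian volume form. Areas and $L^p$ norms will refer to $\omega$ and $\mu$.

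The \emph{helicity} of a divergence-free vector field $V$ is $H(V)=\int\alpha\wedge\d\alpha$, where $\d\alpha=V\intpr\mu$. To a smooth map $\varphi$ we associate the divergence-free field $B$ given by $\varphi^*\omega=B\intpr\mu$. Then
$$F_p(\varphi)=\|B\|_p^2,\qquad Q(\varphi)=H(B).$$
The regular fibres of $\varphi$ are links, possibly empty, which we orient by $B$. Any two of them have linking number $Q(\varphi)$, see e.g.\ \cite{BT}.

For the upper bound we join a map of the type in Theorem \ref{th:Slo} to one which factors through $\pi$.

\begin{proposition}\label{pr:upper}
Let $Q\geq1$, and let $k$ be the integer nearest to $\sqrt Q$. Put $\lambda=k$ if $Q=k^2$, and otherwise put $\lambda=\frac12(k+\sigma)$, where $\sigma=\sqrt{2Q+1-k^2}$. For each $\eps>0$ there is a smooth map of Hopf invariant $Q$ whose field $B$ is invariant under the flow of $\xi$ and satisfies $|B|\leq(1+\eps)\lambda$. Moreover, $\lambda^2<Q+\frac12$.
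\end{proposition}

\begin{proof}
Write $z=(\sqrt a\,e^{2\pi i\phi_1},\sqrt{1-a}\,e^{2\pi i\phi_2})$. Then $\mu=\d a\wedge\d\phi_1\wedge\d\phi_2$, and the fields $\partial_i=\partial/\partial\phi_i$ are orthogonal, with $|\partial_1|^2=a$, $|\partial_2|^2=1-a$ and $\partial_1+\partial_2=\xi$. On $S^2$ use height and longitude $(u,\psi)\in[0,1]\times\mathbb R/\mathbb Z$, so that $\omega=\d u\wedge\d\psi$.

Suppose that $Q\neq k^2$. Since $k^2-k<Q\leq k^2+k$, we can write $Q=k^2\pm j$ with $1\leq j\leq k$. Put $l=j\pm1$. Then $\sigma^2-k^2=l^2-j^2\neq0$ and $\sigma>k-1$, and
$$\lambda^2=Q+\tfrac12-\tfrac14(\sigma-k)^2<Q+\tfrac12.$$
Let $a_0=1-(k-j)/\lambda\in(0,1]$. Using $l^2-j^2=2\lambda(\sigma-k)$, one finds that $j^2+(l^2-j^2)a_0=(j+\sigma-k)^2$, so
$$\int_0^{a_0}\frac{\d a}{\sqrt{j^2+(l^2-j^2)a}}=\frac{2(\sigma-k)}{l^2-j^2}=\frac1\lambda.$$
Hence there is a function $u_0(a)$ which rises from $0$ to $1$ on $[0,a_0]$ with derivative $\lambda/|l\partial_1+j\partial_2|$, and returns to $0$ on $[a_0,1]$ with derivative $-\lambda/(k-j)$. The second interval is omitted if $j=k$.

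Choose $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, with $0\leq\chi'\leq1+\eps$, and with $\sqrt\chi$ and $\sqrt{1-\chi}$ smooth. Put $u=\chi\circ u_0$ and
$$\varphi=\begin{cases}(u(a),\,j\phi_1-l\phi_2),&a\leq a_0,\\ (u(a),\,(k-j)(\phi_2-\phi_1)),&a\geq a_0.\end{cases}$$
This map is constant near each of $a=0$, $a=a_0$ and $a=1$, and is smooth. On the two regions, $B=u'(l\partial_1+j\partial_2)$ and $B=-(k-j)u'\xi$ respectively, so $|B|\leq(1+\eps)\lambda$. Further, $\varphi^*\omega$ has the smooth primitive $x(a)\d\phi_1+y(a)\d\phi_2$, where $(x,y)$ runs along the polygon with successive vertices $(0,k-j+l)$, $(j,k-j)$, $(k,0)$. Therefore
$$Q(\varphi)=\int(y\,\d x-x\,\d y)=(k-j+l)j+(k-j)k=k^2\pm j.$$
If $Q=k^2$, use the same map with $j=l=k$, $a_0=1$ and $u_0(a)=a$.
\end{proof}

We turn to the lower bound. Identify $S^3$ with $SU(2)$, and extend $\xi_1=\xi$ to a positive orthonormal left-invariant frame $\xi_1,\xi_2,\xi_3$. For $V=\sum u_i\xi_i$, let $V^{(\ell)}$ be the field obtained by projecting each $u_i$ onto the spherical harmonics of degree $\ell$. The following facts about the spectrum of curl are standard.

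\begin{lemma}\label{le:spec}
Let $V\in L^2$ be divergence-free. Then so is each $V^{(\ell)}$, and
$$H(V)=\sum_{\ell\geq0}H(V^{(\ell)}),\qquad H(V^{(\ell)})\leq\frac2{\ell+2}\|V^{(\ell)}\|_2^2.$$
Equality holds for $\ell=0$. The inequality is strict if $\ell\geq1$ and $V^{(\ell)}$ is nonzero and everywhere parallel to $\xi$.
\end{lemma}

\begin{proof}
The fields $e_i=\xi_i/2\pi$ satisfy $[e_i,e_j]=-2\sum_k\epsilon_{ijk}e_k$, and they preserve the harmonics of each degree. The curl operator of the unit sphere is $(\mathcal Cu)_i=2u_i+\sum_{j,k}\epsilon_{ijk}e_ju_k$, and $H(V)=2\ip{u}{\mathcal C^{-1}u}_{L^2}$. If $\sum e_iu_i=0$, the commutation relations give $\mathcal C(\mathcal C-2)u=-\sum_je_j^2u$, which is $\ell(\ell+2)u$ in degree $\ell$. So for $\ell\geq1$ the only possible eigenvalues of $\mathcal C$ are $\ell+2$ and $-\ell$, while $\mathcal C=2$ for $\ell=0$. Finally, if $u_2=u_3=0$ then $(\mathcal Cu)_1=2u_1$, which excludes $\mathcal Cu=(\ell+2)u$ when $\ell\geq1$ and $u\neq0$.
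\end{proof}

Right translations act on the left-invariant fields as $SO(3)$. After composing $\varphi$ with one of them, we may therefore assume that $B^{(0)}=\kappa\xi$ with $\kappa\geq0$. Lemma \ref{le:spec} then gives
\begin{equation}\label{eq:L2}
\|B-\kappa\xi\|_2^2\leq3\big(F_2(\varphi)-Q(\varphi)\big).
\end{equation}
Our aim is to show that $Q(\varphi)$ is a square as soon as the left hand side is below an absolute constant, however large $\kappa$ may be.

For a smooth oriented link $\Gamma\subset S^3$, let $h(\Gamma)$ be the length of its projection under $\pi$, counted with multiplicity, and let
$$X(\Gamma)=\operatorname{length}(\Gamma)-\int_\Gamma\theta\geq0.$$
For a knot $K$, define a locally constant function on $S^2\setminus\pi(K)$ by
$$w_K(x)=\lk(K,\pi^{-1}(x)).$$
Call $K$ \emph{short} if $h(K)\leq\frac25$. A closed curve shorter than a great circle lies in an open hemisphere, so in this case $S^2\setminus\pi(K)$ has a unique component $O_K$ of area greater than $\frac12$. Let $d_K$ be the value of $w_K$ on $O_K$, and put
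$$v_K=w_K-d_K,\qquad D_K=\max\{1,|d_K|\}.$$
We extend $v_K$ by zero to $\pi(K)$. If $K'$ is a knot with $\pi(K')\cap\pi(K)=\emptyset$, then $w_K$ and $v_K$ are constant on $\pi(K')$, and we denote their values there by $w_K(K')$ and $v_K(K')$.

\begin{lemma}\label{le:knot}
A short knot $K$ satisfies
\begin{equation}\label{eq:knot}
\|v_K\|_1\leq\|v_K\|_2^2\leq\tfrac54h(K)^2\leq\tfrac{25}8D_KX(K),\qquad|d_K|\leq\tfrac54\int_K|\theta|.
\end{equation}
Two short knots $K,K'$ with disjoint projections satisfy
\begin{equation}\label{eq:link}
\lk(K,K')=d_K\,w_{K'}(K)+v_K(K')\,d_{K'}.
\end{equation}
\end{lemma}

\begin{proof}
Write $h=h(K)$ and $L=\int_K\theta$. The integer $w_K(x)$ is the degree at $x$ of the restriction of $\pi$ to a Seifert surface of $K$. By Stokes' theorem, $\int w_K\,\omega=L$, and $\int w_K\,\d\eta=\int_K\pi^*\eta$ for every $1$-form $\eta$ on $S^2$. So $v_K$ has total variation at most $h$. By the coarea formula, the perimeters of the sets $\{v_K\geq n\}$ and $\{v_K\leq-n\}$, $n=1,2,\dots$, add up to at most $h$.

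If one of these sets has area $A$ and perimeter $P$, then $A<\frac12$, and the isoperimetric inequality on $S^2$ reads $A(1-A)\leq P^2$. Since $P\leq\frac25$, we get $A\leq\frac15$, and then $A\leq\frac54P^2$. The triangle inequality now gives $\|v_K\|_2^2\leq\frac54h^2\leq\frac15$. Also $\|v_K\|_1\leq\|v_K\|_2^2$, because $v_K$ takes integer values.

It follows that $|L-d_K|\leq\frac15$. Hence $|d_K|\leq\frac54|L|$ and $|L|\leq\frac65D_K$. The length of $K$ is at least $\sqrt{L^2+h^2}$, so
$$h^2\leq X(K)\big(\sqrt{L^2+h^2}+L\big)\leq\tfrac{\sqrt{40}+6}5D_KX(K)\leq\tfrac52D_KX(K).$$
This proves \eqref{eq:knot}.

As $\pi(K)$ is connected, the component of its complement which contains $\pi(K')$ is an open disc. The preimage of this disc is a solid torus disjoint from $K$, in which $K'$ is homologous to a multiple of a Hopf circle. Linking with a Hopf circle over a point of $\pi(K)$ shows that the multiple is $w_{K'}(K)$. Thus $\lk(K,K')=w_K(K')w_{K'}(K)$. This agrees with \eqref{eq:link} provided that $v_K(K')v_{K'}(K)=0$. But if $v_K(K')\neq0$, then the connected set $O_K\cup\pi(K)$ misses $\pi(K')$. Having area greater than $\frac12$, it lies in $O_{K'}$, and so $v_{K'}(K)=0$.
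\end{proof}

The next lemma is the source of the perfect square.

\begin{lemma}\label{le:three}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be disjoint oriented links. Suppose that, whenever $\{i,j,l\}=\{1,2,3\}$,
\begin{enumerate}
\item[(i)] $\lk(K,\Gamma_j)=\lk(K,\Gamma_l)$ for each component $K$ of $\Gamma_i$;
\item[(ii)] $\pi(\Gamma_i)\cap\pi(\Gamma_j)=\emptyset$;
\item[(iii)] $h(\Gamma_i)\leq\frac25$;
\item[(iv)] $\sum_{K\subset\Gamma_i}\sum_{K'\subset\Gamma_j\cup\Gamma_l}D_K^{-1}|v_K(K')\,d_{K'}|<1$, the sums being over components.
\end{enumerate}
Then $\lk(\Gamma_1,\Gamma_2)$ is a perfect square.
\end{lemma}

\begin{proof}
Suppose that a component $K$ has $d_K=0$. By (iv), the integers $v_K(K')d_{K'}$ all vanish. By \eqref{eq:link}, $K$ has linking number zero with every component of the other two links. Deleting $K$ preserves the hypotheses and the linking numbers, so we may assume that $D_K=|d_K|$ for all components.

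Put $w_i=\sum_{K\subset\Gamma_i}w_K$ and $d_i=\sum_{K\subset\Gamma_i}d_K$. For $K\subset\Gamma_i$, conditions (i) and (iv) together with \eqref{eq:link} give
$$|d_K|\,|w_j(K)-w_l(K)|<|d_K|.$$
Hence $w_j=w_l$ on $\pi(\Gamma_i)$.

For $k\in\mathbb Z$, let $U_k\subset S^2$ be the open set where at least two of $w_1,w_2,w_3$ are defined and equal to $k$. We claim that it is closed. Let $x$ be in its closure. If $x$ is on none of the projections, then all three functions are constant near $x$, so $x\in U_k$. If $x\in\pi(\Gamma_i)$, then $w_j$ and $w_l$ equal the same constant near $x$. At least one of them equals $k$ at a nearby point of $U_k$, so again $x\in U_k$.

Some $U_k$ is nonempty: take any point of one of the projections, or take $k=0$ if all three links are empty. For this $k$ we have $U_k=S^2$. In particular, $w_j=k$ on $\pi(\Gamma_i)$ whenever $j\neq i$. Summing \eqref{eq:link} gives
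$$\lk(\Gamma_1,\Gamma_2)=d_1k+(k-d_1)d_2=k^2-(k-d_1)(k-d_2).$$
By (iii) and \eqref{eq:knot}, the set where $w_i\neq d_i$ has area at most $\frac54h(\Gamma_i)^2\leq\frac15$. So there is a point at which $w_i=d_i$ for all $i$. Since this point lies in $U_k$, two of $d_1,d_2,d_3$ equal $k$, and $\lk(\Gamma_1,\Gamma_2)=k^2$.
\end{proof}

Condition (i) holds for any three distinct regular fibres $\Gamma_i=\varphi^{-1}(y_i)$ of a smooth map. Indeed, let $\Sigma$ be a Seifert surface of a component $K$ of $\Gamma_i$. Then $\lk(K,\Gamma_j)$ is the degree of $\varphi|_\Sigma$ at $y_j$. This degree is constant on the connected set $S^2\setminus\varphi(\partial\Sigma)=S^2\setminus\{y_i\}$.

We obtain the other conditions by choosing the fibres at random. For later use with $p<2$, we also allow them to be moved by random elements of $SU(2)$. These act by isometries preserving $\xi$, and they descend to rotations of $S^2$. Expectations are denoted by $\Ex$.

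\begin{proposition}\label{pr:random}
Let $\varphi$ be a smooth map with field $B=\kappa\xi+Y$, where $\kappa\geq0$ is constant. Let $g$ be a random element of $SU(2)$, let $y$ be an independent point of $S^2$ with distribution $\omega$, and put
$$\Gamma=g^{-1}\varphi^{-1}(y),\qquad\rho(x)=\Ex\int_{z\in\pi^{-1}(x)}|Y(gz)|\,\theta.$$
Suppose that
$$\|\rho\|_2^2\leq\eps\qquad\text{and}\qquad2\kappa\int(|B|-\ip B\xi)\,\mu\leq\eps.$$
Then three independent copies of $\Gamma$ satisfy conditions {\rm(ii)--(iv)} of Lemma \ref{le:three} with probability at least $1-\frac{15}2\sqrt\eps-58\eps$.
\end{proposition}

\begin{proof}
By Sard's theorem, $\Gamma$ is almost surely a regular fibre of $\varphi\circ g$. The field of this map is $B_g=\kappa\xi+Y_g$, where $|Y_g(z)|=|Y(gz)|$. Let $f\geq0$ be a Borel function on $TS^3$, positively homogeneous of degree one. By the coarea formula, the mean over $y$ of the line integral of $f$ along $\Gamma$ is $\int f(B_g)\mu$. Hence
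\begin{equation}\label{eq:means}
\Ex\,h(\Gamma)\leq\|\rho\|_1\leq\sqrt\eps,\qquad2\kappa\,\Ex\,X(\Gamma)\leq\eps,\qquad
\Ex\int_\Gamma(v\circ\pi)|\theta|\leq\int v\,(\kappa+\rho)\,\omega
\end{equation}
for every Borel function $v\geq0$ on $S^2$. By Markov's inequality, (iii) fails with probability at most $3\cdot\frac52\sqrt\eps$.

Let $\Gamma'$ be an independent copy of $\Gamma$, defined by $g'$ and $y'$. The projections of $\Gamma$ and $\Gamma'$ meet exactly when $(y,y')$ lies in the image of the map of $4$-manifolds
$$\{(z,z'):\pi(z)=\pi(z')\}\to S^2\times S^2,\qquad(z,z')\mapsto(\varphi(gz),\varphi(g'z')).$$
Since $B_g\intpr\mu=\theta(B_g)\d\theta-\theta\wedge(Y_g\intpr\d\theta)$, this map pulls the product volume form back to
$$\pm\,\omega\big(\pi_*Y_g(z),\pi_*Y_{g'}(z')\big)\,\theta\wedge\theta'\wedge\pi^*\omega,$$
where $\theta'$ is $\theta$ in the variable $z'$. The coefficient has modulus at most $4\pi|Y(gz)||Y(g'z')|$. Applying the area formula and averaging over $g$ and $g'$, we see that the projections meet with probability at most $4\pi\|\rho\|_2^2$. So (ii) fails with probability at most $12\pi\eps\leq37.7\eps$.

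Finally, put
$$S(\Gamma,\Gamma')=\frac54\sum_K\frac1{D_K}\int_{\Gamma'}|v_K\circ\pi|\,|\theta|,$$
where $K$ runs over the short components of $\Gamma$. If (ii) and (iii) hold, then by \eqref{eq:knot} the sum in (iv) is at most $S(\Gamma_i,\Gamma_j)+S(\Gamma_i,\Gamma_l)$. Averaging first over $\Gamma'$, and using \eqref{eq:means} and \eqref{eq:knot}, we get
\begin{align*}
\Ex\,S(\Gamma,\Gamma')&\leq\frac54\,\Ex\sum_K\frac{\kappa\|v_K\|_1+\sqrt\eps\,\|v_K\|_2}{D_K}\\
&\leq\frac54\,\Ex\Big(\frac{25}8\kappa X(\Gamma)+\frac{\sqrt{5\eps}}2h(\Gamma)\Big)
\leq\frac54\Big(\frac{25}{16}+\frac{\sqrt5}2\Big)\eps\leq3.36\,\eps.
\end{align*}
By Markov's inequality, the probability that (ii) and (iii) hold but (iv) fails is at most $6\cdot3.36\,\eps$. Adding the three estimates gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for $p\geq2$]
We may assume that $Q\geq1$. Theorem \ref{th:SS} and Proposition \ref{pr:upper} give the case of squares and the upper bound. For the lower bound it suffices to take $p=2$. Suppose that $Q(\varphi)=Q$ and $F_2(\varphi)\leq Q+\frac1{500}$. By \eqref{eq:L2}, we may assume that $B=\kappa\xi+Y$ with $\|Y\|_2^2\leq\frac3{500}<(\frac2{25})^2$.

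Take $g$ to be the identity in Proposition \ref{pr:random}. Then $\|\rho\|_2\leq\|Y\|_2$, and
\begin{equation}\label{eq:point}
|Y|^2=(|B|-\kappa)^2+2\kappa(|B|-\ip B\xi).
\end{equation}
So the hypotheses hold with $\eps=(\frac2{25})^2$, for which $\frac{15}2\sqrt\eps+58\eps=0.9712<1$. Hence some three regular fibres of $\varphi$ satisfy (ii)--(iv). They also satisfy (i), so $Q$ is a perfect square by Lemma \ref{le:three}.
\end{proof}

\begin{example}
Up to a right translation, every left-invariant metric on $S^3$ has the form $G=\sum G_i\theta_i^2$, where the $\theta_i$ are dual to the $\xi_i$ and $0<G_1\leq G_2\leq G_3$. Put $\Lambda=G_3/G_1$. The symplectic Dirichlet energy $F^G$ of this metric satisfies
$$\frac{F^G(\varphi)}{F^G(\pi)}=\sum_i\frac{G_i}{G_1}\|\theta_i(B)\|_2^2\geq F_2(\varphi).$$
For the maps of Proposition \ref{pr:upper}, $\varphi^*\omega$ has a primitive invariant under the flow of $\xi$. Write it as $(v\circ\pi)\theta+\pi^*\eta$, with $\d\eta=s\,\omega$. Integration by parts gives
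$$Q=\int(v^2+2vs)\,\omega\leq\int(v+s)^2\omega=\|\theta_1(B)\|_2^2.$$
So for these maps the ratio above is at most $Q+\Lambda(F_2(\varphi)-Q)$.

It follows that, for $Q\geq1$, the infimum of $F^G/F^G(\pi)$ in the class $Q$ equals $Q$ if $Q$ is a square, and lies in $[Q+\frac1{500},Q+\frac\Lambda2)$ otherwise. This covers the Berger spheres of \cite{SS2}, whose Hopf fibres are scaled by $t\leq1$, with $\Lambda=t^{-2}$. It also covers $t>1$, with $\Lambda=t^2$; the fibres of the minimizing Hopf map are then perpendicular to the stretched direction.
\end{example}

Next we consider the conformally invariant exponent. Here the appropriate measure of the size of $Y=B-\kappa\xi$ is
$$\Psi_\kappa(Y)=\int\min\{|Y|^2,\kappa^{1/2}|Y|^{3/2}\}\,\mu.$$
This does not control $\|Y\|_2$, and we compensate by moving the fibres at random through a distance of order $1/\kappa$. From now on, $C$ denotes various absolute constants.

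\begin{proposition}\label{pr:rigid}
There is $\delta_1>0$ such that, if the field of a smooth map $\varphi$ satisfies $\Psi_\kappa(B-\kappa\xi)\leq\delta_1$ for some $\kappa\geq\frac12$, then $Q(\varphi)$ is a perfect square.
\end{proposition}

\begin{proof}
Put $Y=B-\kappa\xi$, and suppose that $\delta=\Psi_\kappa(Y)\leq1$. Let $Y'$ and $Y''$ be the parts of $Y$ where $|Y|\leq\kappa$ and $|Y|>\kappa$ respectively. Then
$$\|Y'\|_2^2\leq\delta,\qquad\|Y''\|_1\leq\delta/\kappa,\qquad\|Y\|_1\leq\|Y\|_{3/2}\leq C\sqrt\delta.$$
By \eqref{eq:point} and the bound $|B|-\ip B\xi\leq2|Y|$, we also have $2\kappa\int(|B|-\ip B\xi)\mu\leq4\delta$.

Let $r=1/(10\kappa)\leq\frac15$. Give $U\in\mathfrak{su}(2)$ the norm equal to the constant length of the field $z\mapsto Uz$. Let $g=e^U$, with $U$ uniformly distributed in the ball of radius $r$. For fixed $z$, the point $gz$ has density at most $Cr^{-3}$, supported within distance $r$ of $z$. So $\pi(gz)$ has density at most $Cr^{-2}$. Write $\rho=\rho'+\rho''$ according to the splitting of $Y$. Then
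$$\|\rho'\|_2\leq\|Y'\|_2,\qquad\|\rho''\|_2^2\leq\|\rho''\|_\infty\|\rho''\|_1\leq Cr^{-2}\|Y''\|_1^2\leq C\delta^2.$$
Thus Proposition \ref{pr:random} applies with $\eps=C\delta$. The three independent links $\Gamma_i=e^{-U_i}\varphi^{-1}(y_i)$ satisfy (ii)--(iv) with probability at least $1-C\sqrt\delta$.

It remains to compare their linking numbers with those of the fibres. Move the three fibres, one after another, along the paths $e^{-sU_i}\varphi^{-1}(y_i)$, $0\leq s\leq1$. While the $i$th moves, the $j$th rests at $b^{-1}\varphi^{-1}(y_j)$, where $b$ is the identity or $e^{U_j}$. They collide exactly when $(y_i,y_j)$ lies in the image of
$$[0,1]\times S^3\to S^2\times S^2,\qquad(s,z)\mapsto(\varphi(az),\varphi(bz)),\quad a=e^{sU_i}.$$
The Jacobian of this map has modulus
$$|\mu(B_a,U_iz,B_b)|\leq4\pi r\big(\kappa|Y_a|+\kappa|Y_b|+|Y_a||Y_b|\big).$$
If $s$ is uniformly distributed in $[0,1]$, the density of $sU_i$ at a point $W$ of the ball is $C\int_{|W|/r}^1(sr)^{-3}\d s\leq Cr^{-1}|W|^{-2}$. So $az$ has density at most $Cr^{-1}\operatorname{dist}(z,\cdot)^{-2}$. By the area formula and the Hardy-Littlewood-Sobolev inequality, the probability of a collision is at most
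$$C\|Y\|_1+C\iint\frac{|Y(z')|\,|Y(bz)|}{\operatorname{dist}(z,z')^2}\,\mu(z)\mu(z')\leq C\|Y\|_1+C\|Y\|_{3/2}^2\leq C\sqrt\delta,$$
whatever the value of $b$.

If there is no collision, the $\Gamma_i$ inherit condition (i) from the fibres, and $\lk(\Gamma_1,\Gamma_2)=Q(\varphi)$. For small $\delta$, all the hypotheses of Lemma \ref{le:three} therefore hold, together with this identity, with positive probability.
\end{proof}

We also need a substitute for \eqref{eq:L2}. Call a divergence-free field $B$ \emph{normalized} if $B^{(0)}=\kappa\xi$ with $\kappa\geq0$, and $\int z\,|B|^{3/2}\mu=0$ in $\mathbb C^2$. When $B\intpr\mu$ is pulled back by an orientation preserving conformal transformation, so is the measure $|B|^{3/2}\mu$, and $H(B)$ is unchanged. By Hersch's lemma \cite{Hersch}, such a transformation moves the centre of mass of any nonzero finite measure without atoms to the origin. Following it by a right translation, we can normalize any smooth $B$.

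Local stability for the curl-Sobolev inequality was proved by Wang and Zhang \cite{WZ0}, following the method of Figalli and Zhang \cite{FZ}. We include a proof of the version that we need. Its first half is the concentration-compactness argument of Lions \cite{Lions}.

\begin{proposition}\label{pr:stab}
There are $\delta_0,C_0>0$ such that every smooth normalized field $B\neq0$ with $H(B)\geq(1-\delta_0)\|B\|_{3/2}^2$ satisfies
$$\kappa\geq\tfrac12\|B\|_{3/2}\qquad\text{and}\qquad\Psi_\kappa(B-\kappa\xi)\leq C_0\big(\|B\|_{3/2}^2-H(B)\big).$$
\end{proposition}

\begin{proof}
In our notation, Theorem \ref{th:WZ} and its mirror image say that $|H(V)|\leq\|V\|_{3/2}^2$. We first show that any sequence of normalized fields $B_n$ with $\|B_n\|_{3/2}=1$ and $H(B_n)\to1$ has a subsequence converging to $\xi$ in $L^{3/2}$.

We may assume that $B_n\rightharpoonup B$ weakly in $L^{3/2}$. The coexact primitives $\eta_n$ of $(B_n-B)\intpr\mu$ tend to zero weakly in $W^{1,3/2}$. So they are bounded in $L^3$ and tend to zero in $L^{3/2}$. We may also assume that $|B_n|^{3/2}\mu$, $|B_n-B|^{3/2}\mu$ and $\eta_n\wedge\d\eta_n$ converge weakly to measures $\tau$, $\tilde\tau$ and $\nu$. Applying the inequality to the forms $\chi\eta_n$, with $\chi$ smooth, gives
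$$\Big|\int\chi^2\,\d\nu\Big|\leq\Big(\int|\chi|^{3/2}\,\d\tilde\tau\Big)^{4/3}.$$
Hence $|\nu(A)|\leq\tilde\tau(A)^{4/3}$ for all Borel sets $A$, and $\nu$ is concentrated on the atoms of $\tilde\tau$. Let their masses be $t_1,t_2,\dots$, and put $t_0=\|B\|_{3/2}^{3/2}$. By the triangle inequality on small balls, $\tau$ has the same atoms as $\tilde\tau$, with the same masses. By lower semicontinuity, $\tau\geq|B|^{3/2}\mu$. Thus
$$\sum_{j\geq0}t_j\leq1=H(B)+\nu(S^3)\leq\sum_{j\geq0}t_j^{4/3}.$$
So one $t_j$ equals $1$ and the others vanish. As $\tau$ has its centre of mass at the origin, it is not a single atom. Therefore $t_0=H(B)=1$, and $B_n\to B$ strongly, by uniform convexity.

By the equality case of Theorem \ref{th:WZ}, $B\intpr\mu=\pm\Phi^*\d\theta$ for an orientation preserving conformal transformation $\Phi$. The density of $|B|^{3/2}\mu=\Phi^*\mu$ is proportional to $(1-\ip az)^{-3}$ for some $a$ in the open unit ball of $\mathbb R^4$. Its centre of mass is at the origin only if $a=0$. Thus $\Phi\in SO(4)$, and $B$ is a left-invariant unit field. The normalization gives $B=\xi$.

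Now suppose that, for each $n$, the proposition fails with $\delta_0=1/n$ and $C_0=n$. By what we have just shown, along a subsequence it is the second inequality which fails. By homogeneity, we may take the counterexamples to be $B_n=\xi+Y_n$, with $Y_n\neq0$, $Y_n^{(0)}=0$ and $Y_n\to0$ in $L^{3/2}$. Put
$$R(Y)=\tfrac43\big(|\xi+Y|^{3/2}-1\big)-2\ip Y\xi,\qquad q(Y)=|Y|^2-\tfrac12\ip Y\xi^2.$$
Then $R(Y)=q(Y)+O(|Y|^3)$ as $Y\to0$. By strict convexity $R(Y)>0$ for $Y\neq0$, so $R(Y)$ is bounded above and below by positive multiples of $\min\{|Y|^2,|Y|^{3/2}\}$. Define $s_n>0$ by $s_n^2=\int R(Y_n)\mu$. Then $s_n\to0$, and
$$\|B_n\|_{3/2}^2=(1+\tfrac34s_n^2)^{4/3}\geq1+s_n^2,\qquad H(B_n)=1+H(Y_n).$$
The failure of the inequality gives $s_n^2-H(Y_n)\leq Cs_n^2/n$. So the fields $V_n=Y_n/s_n$ satisfy $\liminf H(V_n)\geq1$.

Let $V_n'$ and $V_n''$ be the parts of $V_n$ where $|Y_n|\leq\sqrt{s_n}$ and $|Y_n|>\sqrt{s_n}$ respectively. On the second set, $|Y_n|^{3/2}\leq Cs_n^{-1/4}R(Y_n)$. Hence
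$$\int q(V_n')\mu\leq1+o(1),\qquad\|V_n''\|_{3/2}^{3/2}\leq Cs_n^{1/4}.$$
Along a subsequence, $V_n'\rightharpoonup V$ in $L^2$, with $\int q(V)\mu\leq1$. The Sobolev space $W^{-1/2,2}$ contains $L^2$ compactly and $L^{3/2}$ continuously, so $V_n\to V$ in that space. Helicity is continuous in its norm. Thus $V$ is divergence-free, $V^{(0)}=0$, and
\begin{equation}\label{eq:contra}
H(V)\geq1\geq\int q(V)\mu.
\end{equation}
Moreover,
$$0=\int z\,|B_n|^{3/2}\mu=\tfrac32\int z\,\ip{Y_n}\xi\,\mu+O(s_n^2).$$
Dividing by $s_n$ and passing to the limit shows that $\ip{V^{(1)}}\xi$ vanishes identically.

Both $H(V)$ and $\int q(V)\mu$ are the sums of their values on the $V^{(\ell)}$. Lemma \ref{le:spec} shows that $H(V^{(\ell)})<\int q(V^{(\ell)})\mu$ whenever $V^{(\ell)}\neq0$. For $\ell=1$, this is because $q(V^{(1)})=|V^{(1)}|^2$. For $\ell\geq2$, it is because $q(Y)\geq\frac12|Y|^2$, with equality only when $Y$ is parallel to $\xi$. As $V\neq0$, this contradicts \eqref{eq:contra}.
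\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} for all $p\geq\frac32$]
Again let $Q\geq1$. Theorem \ref{th:WZ} and Proposition \ref{pr:upper} give the case of squares and the upper bound. For the lower bound it suffices to take $p=\frac32$. Put $c=\min\{\delta_0,\delta_1/C_0\}$, and suppose that $Q(\varphi)=Q$ and $F_{3/2}(\varphi)\leq Q+c$. After composing $\varphi$ with a conformal transformation, we may assume that $B$ is normalized. Since $\|B\|_{3/2}^2\geq Q\geq1$, Proposition \ref{pr:stab} applies, and gives $\kappa\geq\frac12$ and $\Psi_\kappa(B-\kappa\xi)\leq\delta_1$. By Proposition \ref{pr:rigid}, $Q$ is a perfect square.
\end{proof}

\begin{remark}
The range of exponents cannot be enlarged. If $\Phi$ is conformal, with dilation factor $f$, then $\|(\varphi\circ\Phi)^*\omega\|_{L^p}^p$ is at most a constant, depending on $\varphi$, times $\int f^{2p}\mu$. As $\Phi$ degenerates, $f\to0$ almost everywhere while $\int f^3\mu=1$. Hence $m_p(Q)=0$ for all $Q$ when $1\leq p<\frac32$.
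\end{remark}

\begin{remark}
We have not determined the exact value of $m_p(Q)$ when $|Q|$ is not a square, nor the best value of the gap. For $p<2$, our constant comes from a compactness argument and is not explicit. For $p=2$, the construction of Proposition \ref{pr:upper} with $Q=2$ and Slobodeanu's profile $u_0(a)=\ln(1+3a)/\ln4$ gives $m_2(2)\leq3/\ln4$, in agreement with Theorem \ref{th:Slo}. So the largest number which can replace $\frac1{500}$ in Theorem \ref{th:main} is at most $3/\ln4-2=0.164\ldots$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnold} V.I. Arnold, \emph{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. \textbf{5} (1986), 327--345.

\bibitem{BT} R. Bott and L.W. Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{DF} E. De Carli and L.A. Ferreira, \emph{A model for Hopfions on the space-time $S^3\times\mathbb R$}, J. Math. Phys. \textbf{46} (2005), 012703.

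\bibitem{FN} L. Faddeev and A.J. Niemi, \emph{Stable knot-like structures in classical field theory}, Nature \textbf{387} (1997), 58--61.

\bibitem{FZ} A. Figalli and Y.R.-Y. Zhang, \emph{Sharp gradient stability for the Sobolev inequality}, Duke Math. J. \textbf{171} (2022), 2407--2459.

\bibitem{FH} M.H. Freedman and Z.-X. He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. \textbf{134} (1991), 189--229.

\bibitem{GLZ} A. Guerra, X. Lamy and K. Zemas, \emph{Global minimality of the Hopf map in the Faddeev--Skyrme model with large coupling constant}, Comm. Math. Phys. \textbf{407} (2026), 171.

\bibitem{Guth} L. Guth, \emph{Contraction of areas vs.\ topology of mappings}, Geom. Funct. Anal. \textbf{23} (2013), 1804--1902.

\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

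\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), 145--201.

\bibitem{PS} D. Peralta-Salas and R. Slobodeanu, \emph{Energy minimizing Beltrami fields on Sasakian 3-manifolds}, arXiv:1806.01164.

\bibitem{Riviere} T. Rivi\`ere, \emph{Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$}, Comm. Anal. Geom. \textbf{6} (1998), 427--483.

\bibitem{Slo} R. Slobodeanu, \emph{A note on higher-charge configurations for the Faddeev-Hopf model}, arXiv:0812.4545.

\bibitem{SS1} J.M. Speight and M. Svensson, \emph{On the strong coupling limit of the Faddeev-Hopf model}, Comm. Math. Phys. \textbf{272} (2007), 751--773.

\bibitem{SS2} J.M. Speight and M. Svensson, \emph{Some global minimizers of a symplectic Dirichlet energy}, Q. J. Math. \textbf{62} (2011), 737--745; arXiv:0804.4385.

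\bibitem{WZ0} G. Wang and M. Zhang, \emph{On the sharp constants in curl-Sobolev inequalities on $\mathbb S^n$}, arXiv:2607.19091.

\bibitem{WZ} G. Wang and M. Zhang, \emph{The sharp curl-Sobolev inequality}, arXiv:2607.23827.

\bibitem{Ward} R.S. Ward, \emph{Hopf solitons on $S^3$ and $\mathbb R^3$}, Nonlinearity \textbf{12} (1999), 241--246.

\bibitem{Zhang} M. Zhang, \emph{The sharp Chern--Simons--Sobolev inequality and its variants}, arXiv:2610.29769.

\end{thebibliography}

\end{document}
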